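\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sb}{\mathbb S}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Haar}{Haar}

\title{Sharp bounds and exact values for the hyperbolic entropy of suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constants in Bacher's comparison between the hyperbolic
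entropy of a suspension and the weighted entropy of its holonomy, and we turn
this comparison into an exact formula. We compute the entropy of every Riccati
foliation, and we bound the entropy of a harmonic measure from below by its
Kaimanovich entropy.

We then answer two questions of Dinh, Nguy\^en and Sibony in the negative: both
the variational principle and the Brin--Katok theorem fail for holomorphic
suspensions.
\end{abstract}

\maketitle

\section{Introduction}

A lamination by hyperbolic Riemann surfaces has a canonical time, the Poincar\'e
distance in the universal covers of its leaves. Dinh, Nguy\^en and
Sibony~\cite{DNS} used it to define a topological entropy $h(\F)$. To a harmonic
measure $\mu$ in the sense of Garnett~\cite{Gar}, they attached an entropy
$h(\mu)$ and local entropies $h^\pm(\mu,x)$. For a compact smooth lamination and
an ergodic $\mu$, the local entropies are almost everywhere constant and
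\[2\le h^-(\mu)\le h(\mu)\le h^+(\mu)\le h(\F).\]
See~\cite{Bac24} for singular foliations. Problems~5 and~6 of~\cite{DNS} ask
whether $h^-(\mu)=h^+(\mu)$, as in the theorem of Brin and Katok~\cite{BK}, and
whether the variational principle $h(\F)=\sup_\mu h(\mu)$ holds.

Bacher~\cite{Bac} studied these entropies for suspensions. Let $\Sigma=\D/\Gamma$
be a compact Riemann surface of genus $g\ge2$, let $\rho$ be an action of $\Gamma$
on a compact metric space $T$, and let $\F$ be the horizontal lamination of
$(\D\times T)/\Gamma$. Put $|\gamma|=d_P(0,\gamma0)$ and
$\Gamma_R=\{\gamma\in\Gamma:|\gamma|\le R\}$. A finite symmetric generating set
$\G\subset\Gamma\setminus\{\mathrm{id}\}$, with weights $\omega(\alpha)=|\alpha|$,
defines a word length $|\cdot|_\omega$ and a weighted version $h(\rho,\G,\omega)$
of the entropy of Ghys, Langevin and Walczak~\cite{GLW}. The main theorem
of~\cite{Bac} is
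\[2+h(\rho,\G,\omega)\le h(\F)\le2+Kh(\rho,\G,\omega),\]
with a constant $K>1$ independent of $\rho$. When $\rho(\Gamma)\simeq\Z$, Bacher
also computes $h(\F)$ and answers both problems positively.

Our first result is the sharp form of this comparison. Let $\ell(\gamma)$ and
$\ell_\omega(\gamma)$ be the limits of $|\gamma^n|/n$ and $|\gamma^n|_\omega/n$,
and put
\[\kappa_-=\inf_{\gamma\ne\mathrm{id}}\frac{\ell_\omega(\gamma)}{\ell(\gamma)},\qquad
\kappa_+=\sup_{\gamma\ne\mathrm{id}}\frac{\ell_\omega(\gamma)}{\ell(\gamma)},\qquad
\delta=\max_{z\in\D}d_P(z,\Gamma0).\]

\begin{thm}\label{main}
Every suspension satisfies
\[2+\kappa_-h(\rho,\G,\omega)\le h(\F)\le2+\kappa_+h(\rho,\G,\omega).\]
For every $\Sigma$ and $\G$, these are the best constants independent of $\rho$.
For $\G_L=\Gamma_L\setminus\{\mathrm{id}\}$ with $L>2\delta$, we have
$1\le\kappa_-\le\kappa_+\le L/(L-2\delta)$. Consequently,
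\[h(\F)=2+\lim_{L\to+\infty}h(\rho,\G_L,\omega).\]
\end{thm}

The proof uses the optimal quasi-isometry constants of Cantrell and
Reyes~\cite{CR}. The last formula is analogous to~\cite[Th\'eor\`eme~3.4]{GLW}.
The same argument describes how $h(\F)$ depends on the complex structure of
$\Sigma$, and confirms the expectation of~\cite[Remark~4.12]{Bac} that one
diffeomorphism class of foliations can realize all entropies in $(2,+\infty)$
(Corollary~\ref{teich}).

For M\"obius maps, the entropy is a growth rate. Recall that a \emph{Riccati
foliation} is the suspension of a representation
$\rho\colon\Gamma\to\mathrm{PSL}_2(\C)$ acting on $\mathbb P^1=\partial\mathbb H^3$.
It is a holomorphic foliation of a ruled projective surface. Fix
$o\in\mathbb H^3$, and let $V(R)$ be the least number of unit balls covering
$\rho(\Gamma_R)o$.

\begin{thm}\label{riccati}
Every Riccati foliation satisfies
\[h(\F)=2+\limsup_{R\to+\infty}\frac1R\log V(R).\]
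In particular $h(\F)\le3$, with strict inequality if $\rho$ is not faithful. If
$\rho(\Gamma)$ is discrete, then $h(\F)-2$ is the exponential growth rate of the
surface $\D/\ker\rho$.
\end{thm}

The closest earlier result is that of Bi\'s and Walczak~\cite{BW}, who bound the
entropy of a hyperbolic group acting on its boundary in terms of growth rates.
The formula above needs no discreteness assumption.

Next, we consider a harmonic measure $\mu$ with leafwise density $H$. Its
Kaimanovich entropy~\cite{Kai} is $\E(\mu)=\int|\nabla\log H|^2d\mu$. This number
lies in $[0,1]$, and vanishes exactly when $\mu$ is invariant.

\begin{thm}\label{energy}
For every harmonic measure $\mu$ of a suspension,
\[2+\E(\mu)\le\int h^-(\mu,x)\,d\mu(x)\le h(\F).\]
Both inequalities are equalities for the Riccati foliation given by the inclusion
$\Gamma\subset\mathrm{PSL}_2(\C)$.
\end{thm}

Thus, if $h(\F)=2$, then \emph{every} harmonic measure is invariant, whereas
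\cite[Corollary~1.3]{Bac} provides one invariant measure. For differentiable
actions, entropies of this kind are usually bounded by Lyapunov exponents;
see~\cite{BRH} and the references there. Here the action is only continuous.

Finally, the positive answers of~\cite{Bac} do not extend beyond cyclic holonomy.

\begin{thm}\label{counter}
Over every $\Sigma$, there exist the following suspensions.
\begin{enumerate}
\item[(i)] A Riccati foliation with a unique harmonic measure $\mu$, such that
$h(\mu)=2<h(\F)$.
\item[(ii)] A real-analytic foliation of a closed $4$-manifold, with all leaves
dense, such that $\sup_\mu h(\mu)<h(\F)$.
\item[(iii)] A holomorphic foliation of a compact complex manifold of
dimension~$7$, with an ergodic invariant measure $\mu$ such that
$h^-(\mu)<h^+(\mu)$.
\end{enumerate}
\end{thm}

Bi\'s, Carvalho and Varandas~\cite{BCV} recently gave a variational principle for
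a different entropy, of Carath\'eodory--Pesin type, over all probability measures
on a transversal. Their version for harmonic measures assumes that each such
measure comes from a harmonic one, which is not so in~(i). We do not know whether
(iii) can happen on a projective manifold, and our results say nothing about
singular foliations of $\mathbb P^2$.

Here is an outline of the proofs. The constants $\kappa_\pm$ are tested on
subshifts in which a single closed geodesic carries almost all the entropy.
Theorem~\ref{riccati} comes from an explicit formula for visual distances. For
Theorem~\ref{energy}, we weight geodesic itineraries with a continuous
approximation of $H$ and compare likelihoods. These weights also show that the
variational principle fails on the unit tangent bundle of \emph{any} suspension
with finite entropy and no invariant measure, which gives~(ii). For~(iii), we use
shears that make Bowen balls exponentially thin along a factor whose measure is
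not exact dimensional.

Section~\ref{secprel} contains the definitions and the reduction to the
transversal. Theorems~\ref{main} and~\ref{riccati} are proved in
Sections~\ref{seccomp} and~\ref{secric}. Section~\ref{secmes} deals with
Theorem~\ref{energy} and the variational principle, and Section~\ref{secBK} with
the Brin--Katok problem.

\subsection*{Notations}
The distance $d_P$ has curvature $-1$, and $\D_R$ is the disc of radius $R$ for it,
centered at $0$. We fix a Borel fundamental domain $D\subset\overline\D_\delta$
containing $0$, whose translates partition $\D$. Hyperbolic area is normalized by
$\vol(D)=1$. We write $\gamma t$ for $\rho(\gamma)(t)$, and
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ for standard generators of $\Gamma$. Any
choice of $\rho(\alpha_1)$ and $\rho(\alpha_2)$ defines a representation, with the
other generators acting trivially. The letter $C$ stands for positive constants
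whose value may vary.

\section{Suspensions, harmonic measures and entropies}\label{secprel}

\subsection{Hyperbolic entropy}
Let $[z,t]$ be the image of $(z,t)$ in $X=(\D\times T)/\Gamma$, and fix a distance
$d_X$ defining the topology of $X$. The Bowen distance of~\cite{DNS} is
\[d_R([z,t],[w,s])=\inf_\psi\ \sup_{d_P(z,\zeta)\le R}d_X([\zeta,t],[\psi\zeta,s]),\]
where $\psi$ ranges over the automorphisms of $\D$ with $\psi z=w$. Its open balls
are denoted by $B_R(x,\eps)$. If $N(R,\eps)$ is the least number of them covering
$X$, then
\[h(\F)=\sup_{\eps>0}\limsup_{R\to+\infty}\frac1R\log N(R,\eps).\]
As usual, one may count separated points instead. By compactness, the choice of
$d_X$ does not matter.

We call $\lambda\colon\Gamma\to\R_+$ a \emph{length} if $\lambda(\gamma)$ is the
displacement of a base point for a proper cocompact isometric action on a proper
geodesic space. Both $|\cdot|$ and $|\cdot|_\omega$ are lengths. Let
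$h(\rho,\lambda)$ be the entropy defined, as above, by the distances
\[d^\lambda_R(s,t)=\max_{\lambda(\gamma)\le R}d(\gamma s,\gamma t),\qquad s,t\in T.\]
By definition, $h(\rho,\G,\omega)=h(\rho,|\cdot|_\omega)$. For $\lambda=|\cdot|$, we
write $d_R^T$, $B_R^T$ and $h(\rho)$.

\subsection{Harmonic measures}
A harmonic probability measure $\mu$ on $X$ lifts to a $\Gamma$-invariant measure
$H(z,t)\,d\vol(z)\,d\nu(t)$ on $\D\times T$. Here $\nu$ is a probability measure,
and $H(\cdot,t)$ belongs to the compact convex set $\mathcal H$ of positive
harmonic functions equal to $1$ at $0$. Invariance under $\Gamma$ means that the
measures $\nu_z=H(z,\cdot)\nu$ satisfy $\gamma_*\nu_z=\nu_{\gamma z}$. Their mass is
then a harmonic function on $\Sigma$, so it equals $1$. The measure $\mu$ is
\emph{invariant} if $H=1$. Harnack's inequality reads $|\nabla\log u|\le1$ for
$u\in\mathcal H$.

The entropy $h(\mu)$ is defined like $h(\F)$, except that one covers only a set of
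measure $1-\eta$ and takes a further supremum over $\eta>0$. The upper local
entropy is
\[h^+(\mu,x)=\sup_{\eps>0}\limsup_{R\to+\infty}-\frac1R\log\mu(B_R(x,\eps)),\]
and $h^-(\mu,x)$ is obtained with $\liminf$. We define $h^\pm(\nu,t)$ in the same
way from the balls $B_R^T(t,\eps)$. Even when $\mu$ is not ergodic,
\begin{equation}\label{order}
h^+(\mu,x)\le h(\F)\quad\text{almost everywhere},\qquad
h(\mu)\le\operatorname*{ess\,sup}h^+(\mu,\cdot).
\end{equation}
For the first inequality, cover $X$ by $N=N(n,\eps/2)$ balls, discard those of mass
less than $n^{-2}N^{-1}$, and apply the Borel--Cantelli lemma. For the second, note
that an $\eps$-separated set whose balls $B_R(x,\eps/2)$ have mass at least
$e^{-aR}$ contains at most $e^{aR}$ points.

\subsection{Passing to the transversal}
The next statement is due to Bacher~\cite[\S\S4.2, 4.3 and~5.2]{Bac}, building
on~\cite{DNS}. We include a short proof.

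\begin{prop}\label{reduc}
We have $h(\F)=2+h(\rho)$ and $h^\pm(\mu,[z,t])=2+h^\pm(\nu,t)$. In particular, the
local entropies are constant on leaves.
\end{prop}

\begin{proof}
We use~\cite[Lemma~3.8]{DNS}: for small $\eta>0$, there is $C_\eta>1$ with the
following properties. If $d_P(z,w)\le C_\eta^{-1}e^{-R}$, then some automorphism
$\psi$ with $\psi z=w$ moves the closed disc of center $z$ and radius $R$ by at most
$\eta$. If some such $\psi$ moves this disc by less than $\eta$, then
$d_P(z,w)\le C_\eta e^{-R}$.

Given $\eps>0$, we claim that for small $\eta$, then small $\eps'$, all
$z\in\overline\D_\delta$ and all large $R$,
\begin{align*}
B_R([z,t],\eps)&\supset\{[w,s]:d_P(z,w)\le C_\eta^{-1}e^{-R},\ s\in B^T_{R+2\delta}(t,\eps')\},\\
B_R([z,t],\eps')&\subset\{[w,s]:d_P(z,w)\le C_\eta e^{-R},\ s\in B^T_{R-\delta}(t,\eps)\}.
\end{align*}
For the first line, take $\psi$ as above. If $d_P(z,\zeta)\le R$, some
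$\gamma\in\Gamma_{R+2\delta}$ sends $\zeta$ into $D$. The points
$[\zeta,t]=[\gamma\zeta,\gamma t]$ and $[\psi\zeta,s]=[\gamma\psi\zeta,\gamma s]$
are then close, by uniform continuity.

For the second line, write a point of the ball as $[w,s]$ with $d_P(z,w)<\eta$, and
take $\psi$ giving a supremum less than $\eps'$ in the definition of $d_R$. The
projections of $\zeta$ and $\psi\zeta$ to $\Sigma$ stay at distance less than
$\eta$, which we take below the injectivity radius. By connectedness,
$d_P(\zeta,\psi\zeta)<\eta$ on the whole disc, so $d_P(z,w)\le C_\eta e^{-R}$. Now
take $\zeta=\gamma^{-1}0$ with $|\gamma|\le R-\delta$. Since
$\overline\D_\eta\times T$ embeds in $X$, we get $d(\gamma s,\gamma t)<\eps$. This
proves the claim.

A disc of radius $e^{-R}$ has area comparable to $e^{-2R}$, and $\log H$ is bounded
on $\D_{\delta+1}\times T$. Both formulas follow for $z\in D$. They extend to all
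$z$ because $h^\pm(\nu,\cdot)$ is $\Gamma$-invariant. Indeed,
$\gamma B^T_{R+|\gamma|}(t,\eps)\subset B_R^T(\gamma t,\eps)$, and $\gamma_*\nu$ is
comparable to $\nu$.
\end{proof}

\section{Comparing entropies}\label{seccomp}

\subsection{The optimal constants}
For a length $\lambda$, put $\ell_\lambda(\gamma)=\inf_n\lambda(\gamma^n)/n$. This
infimum is a limit, and it is positive for $\gamma\ne\mathrm{id}$. For two lengths,
let $\Dil(\lambda',\lambda)=\sup_{\gamma\ne\mathrm{id}}
\ell_{\lambda'}(\gamma)/\ell_\lambda(\gamma)$. Lengths define hyperbolic
pseudo-metrics on $\Gamma$ that are quasi-isometric to word metrics. For these,
\cite[Theorem~1.1]{CR} gives a constant $C$ such that
\begin{equation}\label{CReq}
\lambda'(\gamma)\le\Dil(\lambda',\lambda)\,\lambda(\gamma)+C,\qquad\gamma\in\Gamma.
\end{equation}

\begin{prop}\label{dil}
For every action $\rho$, we have
$h(\rho,\lambda)\le\Dil(\lambda',\lambda)\,h(\rho,\lambda')$. No smaller constant
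works for all actions with finite positive entropy.
\end{prop}

\begin{proof}
By~\eqref{CReq}, $d_R^\lambda\le d^{\lambda'}_{\Dil(\lambda',\lambda)R+C}$, which
gives the inequality.

Fix $\gamma_0\ne\mathrm{id}$ and $k\ge2$. Let $T_k\subset\{0,\dots,k-1\}^\Gamma$ be
the set of maps whose support lies in a single left coset of
$\langle\gamma_0\rangle$. It is closed and invariant under the shift
$(\gamma t)(\gamma')=t(\gamma^{-1}\gamma')$; call this action $\rho_k$. For small
$\eps$, a Bowen ball lies between the cylinders based on $\{\lambda\le R+C_\eps\}$
and on $\{\lambda\le R\}$. Hence $h(\rho_k,\lambda)$ is the exponential growth rate
of the number of restrictions of elements of $T_k$ to $\{\lambda\le R\}$.

The subgroup $\langle\gamma_0\rangle$ meets this set in
$(2+o(1))R/\ell_\lambda(\gamma_0)$ points. Any coset meets it in at most
$2R/\ell_\lambda(\gamma_0)+1$ points, because two such points
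$\gamma\gamma_0^i,\gamma\gamma_0^j$ satisfy
$|i-j|\ell_\lambda(\gamma_0)\le\lambda(\gamma_0^{i-j})\le2R$. If $v_\lambda<+\infty$
is the growth rate of $\#\{\lambda\le R\}$, we obtain
\[\frac{2\log k}{\ell_\lambda(\gamma_0)}\le h(\rho_k,\lambda)\le
\frac{2\log k}{\ell_\lambda(\gamma_0)}+v_\lambda.\]
The same holds for $\lambda'$. Thus $h(\rho_k,\lambda)/h(\rho_k,\lambda')$ tends to
$\ell_{\lambda'}(\gamma_0)/\ell_\lambda(\gamma_0)$ as $k\to+\infty$, and $\gamma_0$
is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{dil} to $|\cdot|$ and $|\cdot|_\omega$, in both orders, and
use Proposition~\ref{reduc}. This gives the two bounds and their optimality. The
triangle inequality gives $|\gamma|\le|\gamma|_\omega$, so $\kappa_-\ge1$.

Now let $L>2\delta$. Cut the segment from $0$ to $\gamma0$ into
$n=\lceil|\gamma|/(L-2\delta)\rceil$ equal pieces, and move each division point by
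at most $\delta$ to a point of $\Gamma0$. This writes $\gamma$ as a product of $n$
elements of $\Gamma_L$. So $\G_L$ generates $\Gamma$, and
$|\gamma|_\omega\le L|\gamma|/(L-2\delta)+L$. Therefore $\kappa_+\le L/(L-2\delta)$.
\end{proof}

\subsection{Varying the complex structure}
Fix $\rho$. Each point $\tau$ of the Teichm\"uller space of $\Sigma$ defines a
length function $\ell_\tau$ and a suspension $\F_\tau$. Recall Thurston's
asymmetric distance~\cite{Thu},
$d_{\rm Th}(\tau,\tau')=\log\sup_{\gamma\neq\mathrm{id}}
\ell_{\tau'}(\gamma)/\ell_\tau(\gamma)$.

\begin{cor}\label{teich}
We have $h(\F_\tau)-2\le e^{d_{\rm Th}(\tau,\tau')}(h(\F_{\tau'})-2)$, and no smaller
factor works for all $\rho$. In particular, $h(\F_\tau)$ is continuous in $\tau$.
There is a smooth action $\rho$ for which the diffeomorphic foliations $\F_\tau$
realize every entropy in $(2,+\infty)$.
\end{cor}

\begin{proof}
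The first assertion follows from Propositions~\ref{reduc} and~\ref{dil}. Continuity
follows, since $d_{\rm Th}(\tau,\tau')$ and $d_{\rm Th}(\tau',\tau)$ tend to $0$ as
$\tau'\to\tau$.

Let $n\colon\Gamma\to\Z$ be the exponent sum of $\alpha_1$. Up to sign, it is the
algebraic intersection number with the simple curve $\beta_1$. The function
$\bar n(R)=\max_{\Gamma_R}n$ is superadditive and $O(R)$, so the limit
\begin{equation}\label{K0}
K_0=\lim_{R\to+\infty}\bar n(R)/R
\end{equation}
exists. Take $\rho(\gamma)=f^{n(\gamma)}$, where $f$ is a diffeomorphism of a closed
manifold with $h_{\rm top}(f)>0$. By~\cite[Theorem~5.8]{Bac},
$h(\F_\tau)=2+2K_0h_{\rm top}(f)$.

Powers of $\alpha_1$ show that $K_0\ge1/\ell_\tau(\alpha_1)$. If the geodesic
$\beta_1$ has a collar of total width $w$, every crossing costs length $w$, so
$K_0\le1/w$. Pinching $\alpha_1$ thus makes the entropy arbitrarily large. By the
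collar lemma, pinching $\beta_1$ brings it arbitrarily close to $2$. Teichm\"uller
space is connected, so all intermediate values are taken.
\end{proof}

\section{Riccati foliations}\label{secric}

\subsection{Visual distances}
We may assume that $o$ is the fixed point of $\mathrm{SU}(2)$. Equip $\mathbb P^1$
with the distance $d(s,t)=|s\wedge t|$, computed on unit representatives. It equals
$\sin(\theta/2)$, where $\theta$ is the angle between $s$ and $t$ seen from $o$.

For $f\in\mathrm{SL}_2(\C)$, the distance $d_p(s,t)=d(fs,ft)$ depends only on
$p=f^{-1}o$. Let $a=d_{\mathbb H}(o,p)$, and let $\xi_p$ be the endpoint of a ray
from $o$ through $p$. Reducing to $f=\mathrm{diag}(e^{a/2},e^{-a/2})$, we find
\begin{equation}\label{visual}
d_p(s,t)^2=\frac{d(s,t)^2}{u_p(s)u_p(t)},\qquad
u_p(t)=\|ft\|^2=e^{-a}+2\sinh(a)\,d(t,\xi_p)^2.
\end{equation}
In particular $d_p\le e^ad$. By homogeneity, $d_p\le e^{d_{\mathbb H}(p,q)}d_q$ for
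all $p,q$.

Let us record what this gives for the action of $\Gamma$ on $\Sb=\partial\D$. View
$\D$ as a plane of $\mathbb H^3$, with $0=o$. Then
\begin{equation}\label{circle}
d_R^{\Sb}\le e^Rd,\qquad\text{and}\qquad
d(\xi,\xi')\ge e^{-R}\ \Longrightarrow\ d^{\Sb}_{R+\delta}(\xi,\xi')\ge e^{-\delta}/2.
\end{equation}
For the implication, write $d(\xi,\xi')=e^{-a}$ and let $p$ be the point at distance
$a$ on the ray to $\xi$. Then $d_p(\xi,\xi')\ge1/2$ by~\eqref{visual}, and $p$ is
within $\delta$ of $\Gamma_{R+\delta}0$.

\subsection{Covering estimates}
\begin{proof}[Proof of Theorem~\ref{riccati}]
Put $O_R=\rho(\Gamma_R)o$. As $\Gamma_R$ is symmetric, $d_R^T=\max_{p\in O_R}d_p$. By
the \v Svarc--Milnor lemma, $O_R$ lies within distance $MR$ of $o$, for a constant
$M$. Assume $R\ge1$.

We start with the upper bound. Let $Z$ be the set of centers of $V(R)$ unit balls
covering $O_R$, so that $d_R^T\le e\max_{p\in Z}d_p$. Let $S$ be a finite set with at
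least two points which is $\eps$-separated for $d_R^T$, and put $\eta=\eps/e$. For
$t\in S$, let $s$ be a nearest point of $S\setminus\{t\}$ for $d$, and let
$r(t)=d(s,t)$. Some $p\in Z$ satisfies $d_p(s,t)\ge\eta$. By~\eqref{visual},
\[r(t)^2\ge\eta^2e^{-a}u_p(t)\ge\eta^2\max\{e^{-2a},d(t,\xi_p)^2\}.\]
Thus $r(t)\ge\eta e^{-MR-1}$, and the numbers $r(t)$ occupy at most $C_\eps R$ dyadic
intervals $(2^{-j-1},2^{-j}]$. The points $t$ with given $p$ and $j$ are
$2^{-j-1}$-separated and lie within $2^{-j}/\eta$ of $\xi_p$. There are at most
$C\eta^{-2}$ of them. Hence $\#S\le C_\eps RV(R)$.

For the lower bound, suppose that the balls $B_R^T(t,1/2)$, $t\in S$, cover
$\mathbb P^1$. Given $p\in O_R$, choose $t\in S$ with $d_p(t,\xi_p)<1/2$.
By~\eqref{visual},
\[4d(t,\xi_p)^2<e^{-2a}+d(t,\xi_p)^2,\]
so $d(t,\xi_p)<e^{-a}$. Let $q$ be the point at distance $a$ from $o$ on the ray to
$t$. The law of cosines gives
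\[\cosh d_{\mathbb H}(p,q)=1+2\sinh^2(a)\,d(t,\xi_p)^2\le3/2.\]
So $O_R$ lies in the $1$-neighbourhood of $\#S$ segments of length $MR$, and
$V(R)\le CR\,\#S$. With Proposition~\ref{reduc}, this proves the formula.

Finally, $V(R)\le\#\rho(\Gamma_R)$, and the two numbers are comparable when
$\rho(\Gamma)$ is discrete. The growth rate of $\#\rho(\Gamma_R)$ is that of the
normal cover $\D/\ker\rho$ of $\Sigma$. It equals $1$ if $\ker\rho$ is trivial.
Otherwise it is less than $1$, by Sambusetti's theorem~\cite{Sam}: the universal
cover of a closed negatively curved manifold has a strictly larger exponential
growth rate than any other normal cover.
\end{proof}

\section{Entropy of harmonic measures}\label{secmes}

\subsection{The unit tangent bundle}
Let $\widehat\F$ be the suspension of the diagonal action on
$\widehat T=\Sb\times T$, with ambient space $\widehat X$. By~\eqref{circle} and
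Proposition~\ref{reduc},
\begin{equation}\label{plusone}
h(\widehat\F)=3+h(\rho).
\end{equation}
We regard $[z,\xi,t]\in\widehat X$ as the unit vector at $[z,t]$ pointing to $\xi$.
Let $z_r(\xi)$ be the point at distance $r$ from $z$ on the ray to $\xi$. The
geodesic flow sends $[z,\xi,t]$ to $[z_r(\xi),\xi,t]$.

Let $P$ be the Poisson kernel and $d\xi$ the normalized length on $\Sb$. Given a
harmonic measure $\mu$, write $H(z,t)=\int P(z,\xi)\,d\sigma_t(\xi)$, and put
$d\hat\nu(\xi,t)=d\sigma_t(\xi)\,d\nu(t)$. By uniqueness of the Poisson
representation, $\hat\nu$ is the only measure such that $P(z,\cdot)\hat\nu$ projects
to $\nu_z$ for all $z$. For the same reason, its marginal on $\Sb$ is $d\xi$. The
following lift is essentially that of Bakhtin and Mart\'inez~\cite{BM}.

\begin{lem}\label{lift}
The measure $P(z,\xi)\,d\vol(z)\,d\hat\nu(\xi,t)$ defines a harmonic measure
$\hat\mu$ of $\widehat\F$, and every harmonic measure of $\widehat\F$ arises in this
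way. Moreover, $\hat\mu$ projects to $\mu$, is invariant under the geodesic flow, and
satisfies
\begin{equation}\label{drift}
\int\log\frac{H(z_r(\xi),t)}{H(z,t)}\,d\hat\mu=r\E(\mu).
\end{equation}
\end{lem}

\begin{proof}
We have $P(\gamma z,\gamma\xi)=P(\gamma0,\gamma\xi)P(z,\xi)$. Hence
$\gamma^{-1}_*(P(\gamma0,\cdot)\hat\nu)$ has the property characterizing $\hat\nu$,
and equals it. So the family $P(z,\cdot)\hat\nu$ is equivariant, and it defines a
harmonic measure projecting to $\mu$.

Conversely, consider a harmonic measure of $\widehat\F$, with density $H_1(z,\xi,t)$
and transverse measure $\nu_1$. Garnett~\cite{Gar} proved that the suspension of the
action on $\Sb$ has a unique harmonic measure, which is
$P(z,\xi)\,d\vol(z)\,d\xi$. Thus, for almost every $\xi$, the average of
$H_1(\cdot,\xi,t)$ for the conditional measure of $\nu_1$ on $\{\xi\}\times T$ is
$P(\cdot,\xi)$. This is an extreme point of $\mathcal H$, so $H_1=P$ almost
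everywhere. Then $\nu_1=\hat\nu$, where $\mu$ is the projection of our measure to $X$.

In the upper half-plane with $\xi=\infty$, the measure $P(z,\xi)\,d\vol(z)$ is
proportional to $dx\,dy/y$, which is preserved by $y\mapsto e^ry$. This gives the
invariance under the flow. The derivative of $\log H$ along the flow is the bounded
function $\langle\nabla\log H,\nabla\log P\rangle$. Since
$\int\nabla P\,d\sigma_t=\nabla H$, its integral for $\hat\mu$ is
\[\int_D\int_T\langle\nabla\log H,\nabla H\rangle\,d\nu\,d\vol=\E(\mu).\]
Integrating over a time $r$ gives~\eqref{drift}.
\end{proof}

\subsection{Weighted itineraries}
Fix $r\ge2\delta$ and put $\mathcal A=\Gamma_{r+2\delta}$. Identify $\widehat X$ with
$D\times\Sb\times T$. For $y=(z,\xi,t)$, define $\gamma_k\in\Gamma$ by
$z_{kr}(\xi)\in\gamma_kD$, and put $a_k=\gamma_{k-1}^{-1}\gamma_k\in\mathcal A$. The
word $\ba_n(y)=(a_1,\dots,a_n)$ is the \emph{itinerary} of $y$; it does not depend on
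$t$. Let $I(z,\ba)$ be the set of $\xi$ whose itinerary from $z$ is
$\ba\in\mathcal A^n$. For these $\xi$, the points $z_{nr}(\xi)$ lie in one translate
of $D$, so
\begin{equation}\label{arc}
\operatorname{diam}I(z,\ba)\le Ce^{-nr}.
\end{equation}

\begin{lem}\label{weights}
There is a constant $C_0$, depending only on $\Gamma$, with the following property.
For all $\mu$ and $r$, there are $\eps_0>0$ and continuous functions
$Q(\ba,\cdot)>0$ on $T$, for $\ba\in\mathcal A^n$ and $n\ge1$, such that:
\begin{enumerate}
\item[(a)] $\sum_{\ba\in\mathcal A^n}Q(\ba,t)\le e^{n(r+C_0)}$ for every $t\in T$;
\item[(b)] if $\ba\in\mathcal A^n$ is an itinerary and $d^T_{nr}(s,t)<\eps_0$, then
$Q(\ba,s)\ge e^{-n}Q(\ba,t)$;
\item[(c)] for $\hat\mu$-almost every $y=(z,\xi,t)$, the sequence
$\frac1n\log Q(\ba_n(y),t)$ has a limit $\varphi^*(y)$, and
$\int\varphi^*d\hat\mu\ge r\E(\mu)-C_0$.
\end{enumerate}
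\end{lem}

\begin{proof}
By Lusin's theorem and Dugundji's extension theorem, there is a continuous map
$t\mapsto H'(\cdot,t)\in\mathcal H$ which agrees with $H$ outside a set of
arbitrarily small $\nu$-measure. Define
\[Q(\ba,t)=\prod_{k=1}^nH'\bigl(a_k0,(a_1\cdots a_{k-1})^{-1}t\bigr).\]
For $u\in\mathcal H$, Harnack's inequality and the mean value property give
\[\sum_{a\in\mathcal A}u(a0)\le e^\delta\int_{\D_{r+3\delta}}u\,d\vol
=e^\delta\vol(\D_{r+3\delta})\le Ce^r,\]
where $C$ depends only on $\Gamma$. Summing over $a_n$, then over $a_{n-1}$, and so
on, proves~(a).

Along an itinerary, $|a_1\cdots a_{k-1}|\le(k-1)r+2\delta\le nr$. So~(b) follows from
the uniform continuity of the finitely many functions $\log H'(a0,\cdot)$,
$a\in\mathcal A$.

Finally, $\log Q(\ba_n(y),t)$ is the $n$-th Birkhoff sum of
$\varphi(y)=\log H'(a_1(y)0,t)$ for the time-$r$ map of the flow. By Harnack's
inequality,
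\[\log H(a_1(y)0,t)\ge\log\frac{H(z_r(\xi),t)}{H(z,t)}-2\delta.\]
The left side and $\varphi$ are bounded by $r+2\delta$ in absolute value, and the
marginal of $\hat\mu$ on $T$ is at most $e^\delta\nu$. If the exceptional set is
small enough, \eqref{drift} gives $\int\varphi\,d\hat\mu\ge r\E(\mu)-2\delta-1$.
Birkhoff's theorem yields~(c).
\end{proof}

We now use these weights twice. Each time, the Borel--Cantelli step is the usual
comparison of likelihoods from information theory.

\begin{prop}\label{two}
For every harmonic measure $\mu$, we have $\int h^-(\mu,x)\,d\mu\ge2+\E(\mu)$. If
$h(\F)$ is finite, we also have
\[\int h^+(\hat\mu,y)\,d\hat\mu\le h(\widehat\F)-\E(\mu).\]
\end{prop}

\begin{proof}
Bowen balls decrease with $R$, so local entropies can be computed along any
arithmetic progression of times.

Put $\overline Q(\ba)=\int Q(\ba,s)\,d\nu(s)$. The marginal of $\hat\mu$ on
$D\times\Sb$ is at most $e^\delta d\vol\,d\xi$. By~\eqref{arc}, each itinerary of
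length $n$ has probability at most $Ce^{-nr}$. Hence, by~(a),
\[\int\overline Q(\ba_n(y))\,d\hat\mu(y)\le Ce^{C_0n}.\]
By Borel--Cantelli, almost every $y$ satisfies
$\overline Q(\ba_n(y))\le e^{(C_0+1)n}$ for large $n$. Integrating~(b) over a Bowen
ball then gives
\[\nu\bigl(B^T_{nr}(t,\eps_0)\bigr)\le\frac{e^n\,\overline Q(\ba_n(y))}{Q(\ba_n(y),t)}
\le\frac{e^{(C_0+2)n}}{Q(\ba_n(y),t)}.\]
So $r\,h^-(\nu,t)\ge\varphi^*(y)-C_0-2$ almost everywhere. Integrate, use~(c), divide
by $r$ and let $r\to+\infty$. With Proposition~\ref{reduc}, this is the first
inequality.

For the second, fix $\eps<\eps_0$. Partition $T$ into $N_n$ Borel sets $J$ of
$d^T_{nr}$-diameter less than $\eps$, with $\limsup\frac1n\log N_n\le rh(\rho)$.
Choose a point $t_J$ in each $J$. For fixed $z\in D$, the cells $I(z,\ba)\times J$
partition $\widehat T$. By~(a), the numbers
\[W(\ba,J)=N_n^{-1}e^{-n(r+C_0)}Q(\ba,t_J)\]
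have sum at most $1$. The cells of $\hat\nu$-mass less than $e^{-n}W(\ba,J)$ thus
have total mass at most $e^{-n}$. By Borel--Cantelli and~(b), for $\hat\nu$-almost
every $(\xi,t)$ and large $n$, the cell containing $(\xi,t)$ has mass at least
\[N_n^{-1}e^{-n(r+C_0+2)}Q(\ba_n(y),t),\qquad y=(z,\xi,t).\]
By~\eqref{circle} and~\eqref{arc}, this cell is contained in
$B^{\widehat T}_{nr-C_\eps}((\xi,t),\eps)$. Letting $\eps\to0$ along a sequence, we
get, for $\hat\mu$-almost every $y$,
\[r\,h^+(\hat\nu,(\xi,t))\le rh(\rho)+r+C_0+2-\varphi^*(y).\]
Integrate and let $r\to+\infty$ as before. Proposition~\ref{reduc}
and~\eqref{plusone} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}]
The inequalities follow from Proposition~\ref{two} and~\eqref{order}. For the
inclusion $\Gamma\subset\mathrm{PSL}_2(\C)$, take $\nu=d\xi$ and $H=P$. Then
$\E(\mu)=1$, while $h(\F)=3$ by Theorem~\ref{riccati}.
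\end{proof}

\subsection{Failure of the variational principle}
\begin{thm}\label{gap}
Let $\F$ be a suspension with finite entropy and no invariant measure. Then
$\E_0=\inf_\mu\E(\mu)$ is positive, and every harmonic measure $\hat\mu$ of
$\widehat\F$ satisfies $h(\hat\mu)\le h(\widehat\F)-\E_0$.
\end{thm}

\begin{proof}
Interior estimates for harmonic functions give
\[|H(\gamma0,t)-1|\le C_\gamma\int_{\D_{|\gamma|+1}}|\nabla H(z,t)|\,d\vol(z).\]
Integrate in $t$ and cover the disc by finitely many translates of $D$. In total
variation, this gives
\[\|\gamma_*\nu-\nu\|\le C'_\gamma\int|\nabla\log H|\,d\mu\le C'_\gamma\sqrt{\E(\mu)}.\]
If $\E_0=0$, a weak limit of transverse measures $\nu$ is therefore
$\Gamma$-invariant, which is excluded.

Suppose that the set $\{h^+(\hat\mu,\cdot)>h(\widehat\F)-\E_0\}$ has positive
measure. It is a union of leaves, so the normalized restriction $\mu'$ of $\hat\mu$
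to it is harmonic. Since $\mu'\le C\hat\mu$, we have
$h^+(\mu',\cdot)\ge h^+(\hat\mu,\cdot)$. This contradicts Proposition~\ref{two},
which applies to $\mu'$ by Lemma~\ref{lift}. We conclude with~\eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}(ii)]
Send $\alpha_1,\alpha_2$ to generators of $\mathrm{PSL}_2(\Z)$, acting on
$T=\mathbb P^1(\R)$. This action is minimal and preserves no probability measure. Its
entropy is finite by Theorem~\ref{riccati}. So Theorem~\ref{gap} applies to
$\widehat\F$, which is a real-analytic foliation of a closed $4$-manifold.

The kernel of $\rho$ is a non-trivial normal subgroup of $\Gamma$, so it acts
minimally on $\Sb$. It acts trivially on $T$. A non-empty closed invariant subset of
$\Sb\times T$ is thus of the form $\Sb\times Z$, with $Z$ closed and invariant. Hence
$Z=T$, and all leaves are dense.
\end{proof}

The next argument is a leafwise form of a known fact: critical affine recursions
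without a fixed point have no stationary probability measure~\cite{BP}.

\begin{proof}[Proof of Theorem~\ref{counter}(i)]
Let $\alpha_1$ act on $\mathbb P^1$ by $t\mapsto2t$, and $\alpha_2$ by $t\mapsto t+1$.
For $0\le j<2^k$, the map $t\mapsto2^kt-j$ is a composition of $k$ maps of the form
$2t$ or $2t-1$, so it lies in $\rho(\Gamma_{Ck})$. It sends $j2^{-k}$ to $0$ and the
other points $j'2^{-k}$ to non-zero integers. These $2^k$ points are therefore
$1/2$-separated for $d^T_{Ck}$, and $h(\F)>2$.

Suppose that a harmonic measure charges the invariant set $\C$. After restriction and
normalization, $\nu_z(\C)=1$ for all $z$. For $r>0$, consider the concentration
function
\[F_r(z)=\sup_{c\in\C}\nu_z\{t:|t-c|<r\}.\]
It is a supremum of an equicontinuous family of harmonic functions, so it is
continuous and subharmonic. It is also bounded. With $n$ the exponent sum of
$\alpha_1$, we have $F_{2^{n(\gamma)}r}(\gamma z)=F_r(z)$. So $F_r$ descends to
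$\D/\ker n$. This surface has linear area growth, hence is parabolic~\cite{CY}, and
$F_r$ is constant.

It follows that $F_{2r}=F_r$. As $F_r\to1$ when $r\to+\infty$, we get $F_r=1$ for all
$r$. Thus $\nu$ is a Dirac mass in $\C$. Its support is invariant, but $\rho(\Gamma)$
fixes no point of $\C$, a contradiction.

The only harmonic measure is therefore given by $\nu=\delta_\infty$. It has
$h^\pm(\mu)=2$ by Proposition~\ref{reduc}, and so $h(\mu)=2$.
\end{proof}

\section{Failure of the Brin--Katok theorem}\label{secBK}

\subsection{An invariant measure that is not exact dimensional}
Consider the integer matrix
\[B(x_1,x_2,x_3,x_4)=(x_2,x_3,x_4,-x_1+x_2+x_3+x_4).\]
Its characteristic polynomial $x^4-x^3-x^2-x+1$ is irreducible, with roots
$b^{\pm1}$, $b>1$, and $e^{\pm i\theta}$. In particular, $\theta/\pi$ is irrational.

Ledrappier and Misiurewicz~\cite{LM} showed that a zero exponent can destroy exact
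dimensionality. We need a linear example. We obtain it by a Baire argument in the
manner of Sigmund~\cite{Sig}, with periodic approximations as in~\cite{Mar}.

\begin{lem}\label{wild}
There is an ergodic $B$-invariant probability measure $m$ on
$\mathbb T^4=\R^4/\Z^4$ such that, for $m$-almost every $x$,
\[\liminf_{r\to0}\frac{\log m(B(x,r))}{\log r}=0,\qquad
\limsup_{r\to0}\frac{\log m(B(x,r))}{\log r}\ge\frac12.\]
\end{lem}

\begin{proof}
Split $\R^4=V^s\oplus V^c\oplus V^u$ into stable, central and unstable spaces. Give
the plane $V^c$ a Euclidean norm for which $B$ is a rotation. By irreducibility, the
projection $v\mapsto v^c$ is injective on $\Z^4$. So its image has rank $4$, and
contains arbitrarily small non-zero vectors.

For a periodic point $p$, let $m_p$ be the uniform measure on its orbit, and let
$\mathcal M$ be the weak closure of these measures. For $v\in\Z^4\setminus\{0\}$, let
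$s_v$ be the image in $\mathbb T^4$ of the uniform measure on the circle of radius
$|v^c|/2$ in $V^c$.

We claim that $m_p*s_v\in\mathcal M$. Let $N$ be the period of $p$, and let
$n\to+\infty$ along multiples of $N$ with $e^{in\theta}\to-1$. Put
$w=(B^n-I)^{-1}v$. Then $p+w$ is fixed by $B^n$ in $\mathbb T^4$. Looking at the three
components of $w$, we get, uniformly for $0\le k<n$,
\[B^kw=B^k(-v^c/2)+o(1)+O(b^{-k}+b^{k-n}).\]
Since $N\theta/\pi$ is irrational, the points $B^kp+B^k(-v^c/2)$ equidistribute for
$m_p*s_v$. Hence $m_{p+w}\to m_p*s_v$, as claimed. Moreover, $m_p*s_v\to m_p$ as
$v^c\to0$. The measures $m_p*s_v$ are thus dense in $\mathcal M$.

Let $U_k$ be the set of $m\in\mathcal M$ such that
$\max_xm(\overline B(x,r))<r^{1/2}$ for some $r<1/k$. It is open, by upper
semicontinuity. It contains every $m_p*s_v$, since these measures give mass $O(r)$ to
balls of radius $r$.

Let $U'_k$ be the set of $m\in\mathcal M$ such that, for some $r<2^{-k^2}$, a union
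of at most $r^{-1/k}$ open balls of radius $r/2$ has mass greater than $1-2^{-k}$. It
is open and contains every $m_p$.

The ergodic measures form a $G_\delta$ subset of $\mathcal M$, which contains every
$m_p$. By Baire's theorem, some ergodic $m$ lies in all the sets $U_k$ and $U'_k$.
Membership in the $U_k$ gives the bound on the $\limsup$. In the union provided by
$U'_k$, discard the balls of mass less than $2^{-k}r^{1/k}$. Outside a set of measure
$2^{1-k}$, we then have $m(B(x,r))\ge2^{-k}r^{1/k}\ge r^{2/k}$. By Borel--Cantelli,
the $\liminf$ vanishes almost everywhere.
\end{proof}

\subsection{The example}
\begin{proof}[Proof of Theorem~\ref{counter}(iii)]
Let $E=\C/\Z[i]$ and $T=E^2\times E^4$, with its flat metric, and let $\|\cdot\|$ be
the distance to $0$. Put $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$,
with leading eigenvalue $\Lambda$. Let $\alpha_1$ and $\alpha_2$ act by the
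holomorphic group automorphisms
\[F(y,x)=(Ay,Bx),\qquad U(y,x)=(y+(x_1,0),x).\]
The suspension is a holomorphic foliation of a compact complex manifold of dimension
$7$. View the measure $m$ of Lemma~\ref{wild} on the real subtorus
$\mathbb T^4\subset E^4$, and put $\nu=\Haar\otimes\,m$. This measure is invariant
under $F$ and $U$. It is ergodic for $F$, because $A$ is mixing. So it defines an
ergodic invariant measure $\mu$ of the foliation.

Bowen balls in $T$ are translates of $W_R(\eps)=B_R^T(0,\eps)$. Let
$Y_R(\eps)=\{y:(y,0)\in W_R(\eps)\}$. From now on, $\eps$ is small. Since $A$ is
hyperbolic, the set
\[Y^k(\eps)=\{y\in E^2:\|A^jy\|<\eps\text{ for }|j|\le k\}\]
lies between the balls of radii $\eps\Lambda^{-k}$ and $C\eps\Lambda^{-k}$ centered
at $0$.

\emph{Step 1: the volume of $Y_R(\eps)$.} With $n$ and $\bar n$ as in~\eqref{K0}, we
have $\gamma(y,0)=(A^{n(\gamma)}y,0)$. Following the segment from $0$ to $\gamma0$
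through translates of $D$, we see that every integer of $[-\bar n(R),\bar n(R)]$ is
within a bounded distance of $n(\Gamma_{R+\delta})$. Hence
\[Y_{R+\delta}(\eps/C)\subset Y^{\bar n(R)}(\eps)\subset Y_R(\eps).\]
As $E^2$ has real dimension $4$, \eqref{K0} gives
\begin{equation}\label{h0}
\lim_{R\to+\infty}-\frac1R\log\Haar(Y_R(\eps))=h_0,\qquad h_0=4K_0\log\Lambda.
\end{equation}

\emph{Step 2: a lower bound for the mass of Bowen balls.} Each $\gamma$ acts as an
$e^{M|\gamma|}$-Lipschitz map, for a constant $M>0$. So $W_R(\eps)$ contains all
$(y,x)$ with $y\in Y_R(\eps/2)$ and $\|x\|<\frac\eps2e^{-MR}$. Therefore
\[\nu\bigl(B_R^T((y,x),\eps)\bigr)\ge
\Haar(Y_R(\eps/2))\;m\bigl(B(x,\tfrac\eps2e^{-MR})\bigr).\]
By~\eqref{h0} and Lemma~\ref{wild}, $h^-(\nu,\cdot)\le h_0$ almost everywhere.

\emph{Step 3: an upper bound.} Let $w=(y,x)\in W_R(\eps)$ and
$k=\lfloor(R-|\alpha_2|)/|\alpha_1|\rfloor-3$. For $0\le i\le3$ and $|j|\le k$, the
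maps $F^jUF^i$ and $F^{j+i}$ belong to $\rho(\Gamma_R)$. The first coordinate of
$B^ix$ is $x_{i+1}$, so
\[F^jUF^iw-F^{j+i}w=\bigl(A^j(x_{i+1},0),\,0\bigr).\]
Thus $(x_{i+1},0)\in Y^k(2\eps)$ for $0\le i\le3$. This gives $\|x\|<Ce^{-cR}$, with
$c=(\log\Lambda)/|\alpha_1|>0$. Furthermore, two points of $W_R(\eps)$ with the same
$x$ differ by an element of $Y_R(2\eps)\times\{0\}$. By Fubini's theorem, for every
$(y,x)\in T$,
\[\nu\bigl(B_R^T((y,x),\eps)\bigr)\le\Haar(Y_R(2\eps))\;m\bigl(B(x,Ce^{-cR})\bigr).\]
By~\eqref{h0} and Lemma~\ref{wild}, $h^+(\nu,\cdot)\ge h_0+c/2$ almost everywhere.

Proposition~\ref{reduc} now yields $h^-(\mu)\le2+h_0<2+h_0+c/2\le h^+(\mu)$.
\end{proof}

\end{document}
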